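\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HFKh}{\widehat{\mathrm{HFK}}}
\newcommand{\HFLh}{\widehat{\mathrm{HFL}}}
\newcommand{\GCt}{\widetilde{\mathrm{GC}}}
\newcommand{\GHt}{\widetilde{\mathrm{GH}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\nw}{nw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Conway mutation via grid diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

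\begin{abstract}
Lambert-Cole proved that a Conway mutation preserves $\delta$--graded knot Floer homology if the mutated tangle has a rational closure that is compatible with the mutation and is an unlink. We give a short combinatorial proof. The skein map is written as $\sigma+[e,\sigma]$, where $\sigma$ is a coordinate projection of the grid complex and $e$ is a basepoint map. With this formula, the unoriented skein exact triangle follows from a single cancellation, and the commutation relations needed for mutation are formal. The theorem then reduces to the fact that an acyclic complex has twice the dimension of its space of boundaries.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset S^3$ be an oriented link and let $B$ be a ball whose boundary meets $L$ transversely in four points. Place these points so that they are permuted by the half-turns about the three coordinate axes, and let $\tau$ be one of the half-turns. Replacing the tangle $T=L\cap B$ by $\tau T$ produces a \emph{mutant} $L'$ of $L$. We give $L'$ the usual orientation: it agrees with $L$ outside $B$, and the orientations of the components of $T$ are either all kept or all reversed.

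We work over $\FF=\mathbb{Z}/2\mathbb{Z}$. Mutation can change the bigraded knot Floer homology of a link \cite{OS04}. Guided by the computations in \cite{BG12}, Baldwin and Levine \cite{BL12} conjectured that it cannot change the groups
\[
\HFKh_\delta(L)=\bigoplus_{m-a=\delta}\HFKh_m(L,a).
\]

A \emph{rational closure} of $T$ is a link formed by gluing to $(B,T)$ a ball containing two boundary-parallel arcs. The closure \emph{corresponds to $\tau$} if the two ends of each added arc are exchanged by $\tau$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{LC17}.

\begin{theorem}[Lambert-Cole]\label{thm:main}
Let $L'$ be the mutant of $L$ determined by $T$ and $\tau$. If some rational closure of $T$ corresponding to $\tau$ is an unlink, with any number of components, then
\[
\HFKh_\delta(L')\cong\HFKh_\delta(L)\qquad\text{for every }\delta .
\]
\end{theorem}

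\subsection{Earlier proofs}

Lambert-Cole places $L$ and $L'$ in a commutative diagram of unoriented skein exact triangles. He compares the ranks of two maps in this diagram using a Clifford module structure on knot Floer homology. His proof develops that structure, including its behavior under stabilization and connected sum. It also uses Wong's construction of the triangle by polygon counts \cite{Won17}, and determines how those counts interact with the basepoint maps.

Zibrowius later proved the conjecture for all mutations, with the $\delta$--grading taken up to an overall shift \cite{Zib19}. That proof rests on his tangle invariant and its gluing theorem, a classification by immersed curves, and computations in bordered sutured Floer homology. Related methods have recently been applied to reduced Khovanov homology over any field \cite{KWZ26}.

\subsection{The present proof}

We keep Lambert-Cole's outline. The diagram of resolutions, the sum of the basepoint maps on one tangle, and the idea of comparing both ranks with the rank of a composite all come from \cite{LC17}. None of his lemmas is assumed. There are three simplifications.

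\begin{enumerate}
\item We put the two resolutions of a crossing on one grid and define the skein map by $f=\sigma+[e,\sigma]$. Exactness is proved directly, by one cancellation (Proposition~\ref{prop:skein}). No polygons other than rectangles are counted, and there is no distinction between orientable and nonorientable bands.
\item All commutation relations for $f$ follow from this formula by algebra. Adding a constant to Lambert-Cole's operator turns it into a differential $y$ that commutes with the skein maps (Lemma~\ref{lem:y}). The two images to be compared are then acyclic complexes with the same space of boundaries.
\item On a split unlink, $y$ vanishes for grading reasons (Lemma~\ref{lem:unknot}). So we need no invariance, stabilization or K\"unneth theorem for module structures.
\end{enumerate}

Beyond the definition of the grid complex and the proof that its differential squares to zero, we quote only facts (A) and (B) of Subsection~\ref{sub:grid} from Floer theory.

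The skein triangle is due to Manolescu \cite{Man07}, and its graded form to Manolescu and Ozsv\'ath \cite{MO08}. Earlier grid proofs are in \cite{Won17} and \cite[Chapter 10]{OSS15}. Splitting the states according to whether they contain a given point is a standard device \cite{MOST07,OS07}, and saddle maps obtained by exchanging two markings go back to Sarkar \cite{Sar11}. That the two kinds of band map are related by a commutator with a basepoint map was seen in \cite{BLS17,LC17,Zem19}. We take that relation as a definition.

\section{Basepoint maps}

Throughout, $[u,v]=uv+vu$.

\subsection{Grid homology}\label{sub:grid}

Our conventions are those of \cite{MOST07,OSS15}. A \emph{grid diagram} $\GG$ of size $n$ is an $n\times n$ array of squares with a set $Z$ of \emph{markings}, two in each row and two in each column. Joining the markings in each row and column, with vertical segments passing over horizontal ones, gives a link diagram. Two markings are \emph{adjacent} if a segment joins them. An orientation of the link splits $Z$ into sets $\XX$ and $\OO$, with vertical segments running from $\XX$ to $\OO$.

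Close up the array to a torus. A \emph{state} is a set of $n$ lattice points, one on each horizontal circle and one on each vertical circle. A \emph{rectangle} from a state $\x$ has its southwest and northeast corners in $\x$ and no point of $\x$ in its interior. It leads to the state in which those two corners are replaced by the other two. The complex $\GCt(\GG)$ has the states as a basis, and its differential $\partial$ counts the rectangles that contain no marking. Its homology is $\GHt(\GG)$.

For an oriented link, the complex has a Maslov grading $M$ and an Alexander grading $A_K$ for each component $K$. Along a rectangle, $M$ drops by one minus twice the number of $\OO$'s inside, and $A_K$ drops by the number of $\XX$'s of $K$ inside minus the number of $\OO$'s of $K$ inside. Collapsing link Floer homology $\HFLh$ along $A=\sum A_K$ gives $\HFKh$, and $\delta=M-A$. We use two standard facts.

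\begin{enumerate}
\item[(A)] (\cite{MOS09}, \cite[Section 2]{MOST07}) If $\GG$ represents $L$ and the component $K$ carries $2n_K$ markings, then there is a multigraded isomorphism
\[
\GHt(\GG)\cong\HFLh(L)\otimes\bigotimes_K V_K^{\otimes(n_K-1)} .
\]
Here $V_K$ has two generators. One has all gradings zero, and the other has $M=A_K=-1$ and all other gradings zero.
\item[(B)] (\cite[Section 11]{OS08}, applied to a connected sum with the two-component unlink) If $K$ is an unknot split from a nonempty link $J$, then $\HFLh(J\sqcup K)$ has twice the dimension of $\HFLh(J)$ and is supported in a single $A_K$--grading.
\end{enumerate}

\subsection{An unoriented grading}

Call two points of the plane \emph{comparable} if one lies strictly northeast of the other. Put $\cJ(p,q)=\frac12$ for comparable points and $\cJ(p,q)=0$ otherwise, and extend bilinearly. Write $\xi=\x-\frac12Z$ and $\epsilon=\XX-\OO$. For a link with $l$ components, the absolute gradings are defined by
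\[
M(\x)=\cJ(\x-\OO,\x-\OO)+1,\qquad A(\x)=\cJ(\xi,\epsilon)-\tfrac{n-l}{2}.
\]
Let $\nw(\GG)$ count the markings that are both the top end of a vertical segment and the left end of a horizontal one. We grade $\GCt(\GG)$ by
\[
\gr(\x)=\cJ(\xi,\xi)+\tfrac14\nw(\GG)+\tfrac n2+1,
\]
which does not involve an orientation. The next lemma is a form of a known writhe formula; see \cite{OSS15,OSS17}.

\begin{lemma}\label{lem:gr}
For any orientation, $\gr=\delta+\frac14\wri(\GG)+\frac l2$, where $\wri$ denotes the writhe. Hence
\[
\dim\GHt_g(\GG)=2^{n-l}\dim\HFKh_{g-\wri(\GG)/4-l/2}(L).
\]
\end{lemma}

\begin{proof}
Since $\x-\OO=\xi+\frac12\epsilon$, we have $\delta=\cJ(\xi,\xi)+\frac14\cJ(\epsilon,\epsilon)+\frac{n-l}2+1$. So we must show that $\cJ(\epsilon,\epsilon)=\nw(\GG)-\wri(\GG)$. The left side is the sum of $\epsilon(p)\epsilon(q)$ over the pairs of markings with $q$ strictly northeast of $p$. Group the terms by the vertical segment $v$ through $p$ and the horizontal segment $h$ through $q$. A group sums to zero unless $v$ crosses $h$, or the top end of $v$ is the left end of $h$. It contributes minus the sign of the crossing in the first case, and $1$ in the second. The dimension formula now follows from (A).
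\end{proof}

\subsection{Basepoint maps}

For a marking $p$, let $e_p$ count the rectangles that contain $p$ and no other marking. It preserves $\gr$. These maps and their relations are well known \cite{BL12,Sar15}.

\begin{lemma}\label{lem:relations}
Each $e_p$ is a chain map with $e_p^2=0$. On homology, $[e_p,e_q]$ is the identity if $p$ and $q$ are adjacent, and is zero otherwise.
\end{lemma}

\begin{proof}
Give each marking $p$ a variable $u_p$. Let $D$ count all rectangles, each weighted by the product of the variables it contains. In the proof that the grid differential squares to zero \cite[Section 2.2]{MOST07}, the composites of two rectangles cancel in pairs with the same domain, except that each row and each column occurs once. Thus $D^2=\sum u_pu_q\cdot\mathrm{Id}$, summed over the adjacent pairs. Compare the coefficients of $u_p$, $u_p^2$ and $u_pu_q$.
\end{proof}

\subsection{Unlinks}

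\begin{lemma}\label{lem:unknot}
If $K$ is a split unknotted component of a link with at least two components, then $\sum_{p\in K}e_p=0$ on $H=\GHt(\GG)$.
\end{lemma}

\begin{proof}
List the markings along $K$ as $X_1,O_1,\dots,X_m,O_m$. By (A) and (B), $H$ is supported in $m$ consecutive $A_K$--gradings. Set
\[
\omega_i=e_{O_1}+\dots+e_{O_i}\quad(1\le i\le m),\qquad \zeta_j=e_{X_{j+1}}\quad(1\le j<m).
\]
Each $\omega_i$ raises $A_K$ by one and each $\zeta_j$ lowers it by one. By Lemma~\ref{lem:relations}, the $\omega_i$ commute with one another and $[\omega_i,\zeta_j]=\delta_{ij}$. In particular, all these operators preserve $\omega_mH$.

Suppose $\omega_mH\ne0$, and take a nonzero element $v$ of top grading in it. Every $\omega_i$ kills $v$, so $\omega_{m-1}\cdots\omega_1\zeta_1\cdots\zeta_{m-1}v=v$. Thus $\omega_mH$ contains the nonzero elements $v$ and $\zeta_1\cdots\zeta_{m-1}v$, whose gradings differ by $m-1$. This is impossible, because $\omega_mH$ misses the lowest of the $m$ gradings. So $\sum e_{O_i}=0$. Reversing the orientation of $K$ gives $\sum e_{X_i}=0$.
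\end{proof}

\section{The unoriented skein exact sequence}\label{sec:skein}

\subsection{Resolving a crossing}

Call a crossing of a grid diagram $\GG_\infty$ \emph{tight} if the four squares sharing an edge with its square $s$ are marked. Double the row and the column of $s$, and place the markings as in Figure~\ref{fig:skein}. This gives two grid diagrams $\GG_0$ and $\GG_1$, whose link diagrams are the two resolutions of the crossing. In $\GG_0$ the arcs are $p_W\,t\,p_N$ and $p_S\,t'\,p_E$. In $\GG_1$ they are $p_W\,t\,p_S$ and $p_N\,t'\,p_E$. We identify markings with the same name.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c@{\qquad}c@{\qquad}c}
\begin{array}{|c|c|c|}\hline
 &p_N& \\\hline
p_W&s&p_E\\\hline
 &p_S& \\\hline
\end{array}
&
\begin{array}{|c|c|c|c|}\hline
 & &p_N& \\\hline
p_W& &t& \\\hline
 &t'& &p_E\\\hline
 &p_S& & \\\hline
\end{array}
&
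\begin{array}{|c|c|c|c|}\hline
 & &p_N& \\\hline
p_W&t& & \\\hline
 & &t'&p_E\\\hline
 &p_S& & \\\hline
\end{array}
\\[8ex]
\GG_\infty&\GG_0&\GG_1
\end{array}
\]
\caption{A tight crossing and its resolutions. The square $s$ is unmarked. Any markings in the corners of these windows are not shown.}
\label{fig:skein}
\end{figure}

The square $s$ has become a $2\times2$ \emph{block}. Name its squares
\[
\begin{array}{|c|c|}\hline a&b\\\hline c&d\\\hline\end{array}
\]
and take its center $o$ as the origin. The markings occupy $b,c$ in $\GG_0$ and $a,d$ in $\GG_1$. Both complexes have the underlying space $\bI\oplus\bN$, where $\bI$ is spanned by the states containing $o$ and $\bN$ by the other states. Deleting $o$ identifies $\bI$ with the underlying space of $\GCt(\GG_\infty)$.

A rectangle meets the block in one of the following ways.
\begin{itemize}
\item It covers no square. Then its two states are both in $\bI$ or both in $\bN$.
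\item It covers only $b$ or only $c$. Then it goes from $\bI$ to $\bN$.
\item It covers only $a$ or only $d$. Then it goes from $\bN$ to $\bI$.
\item It covers two squares sharing an edge, or all four. Then it goes from $\bN$ to $\bN$, and contains a marking of the block in both diagrams.
\end{itemize}

\subsection{The skein map}

Let $\sigma\colon\GCt(\GG_0)\to\GCt(\GG_1)$ be the identity on $\bN$ and zero on $\bI$.

\begin{lemma}\label{lem:sigma}
The map $\sigma$ commutes with $\partial$, and with $e_p$ for every marking $p$ outside the block.
\end{lemma}

\begin{proof}
Let $F$ be $\partial$ or $e_p$. The rectangles of $F$ that enter the block go from $\bN$ to $\bI$ in $\GG_0$, and from $\bI$ to $\bN$ in $\GG_1$. So $\sigma F$ and $F\sigma$ both count the rectangles of $F$ that start in $\bN$ and miss the block.
\end{proof}

The \emph{skein map} is the chain map
\begin{equation}\label{eq:f}
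f=\sigma+[e_t,\sigma]\colon\GCt(\GG_0)\longrightarrow\GCt(\GG_1).
\end{equation}

\begin{lemma}\label{lem:shifts}
On $\bN$ we have $\gr_1=\gr_0-\frac12$, so $f$ has degree $-\frac12$. On $\bI$ we have $\gr_0=\gr_\infty-\frac14$ and $\gr_1=\gr_\infty+\frac14$.
\end{lemma}

\begin{proof}
The number $Q=\cJ(\xi,\xi)$ is the sum, over comparable pairs, of the product of the weights, where a point of the state has weight $1$ and a marking has weight $-\frac12$. A lattice point other than $o$, or a marking outside the block, is comparable to as many of $a,d$ as of $b,c$. So only the pairs within the block affect $Q_1-Q_0$, which is $-\frac14$ on $\bN$ and $\frac34$ on $\bI$.

Next consider $Q_0-Q_\infty$ on $\bI$. The points $o,b,c$ have total weight zero, so their pairs with a point outside the rows and columns of the block cancel. Their pairs with one another give $-\frac34$, and their pairs with $p_N$ and $p_S$ give $-\frac12$. They form no comparable pairs with $p_W$ or $p_E$. The new comparable pair $p_S,p_N$ gives $\frac14$. Hence $Q_0-Q_\infty=-1$.

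Finally, $\nw(\GG_0)-1=\nw(\GG_1)=\nw(\GG_\infty)$, and the two resolved grids are one size larger than $\GG_\infty$.
\end{proof}

\subsection{Exactness}

\begin{proposition}\label{prop:skein}
The mapping cone of $f$ is quasi-isomorphic to $\GCt(\GG_\infty)\oplus\GCt(\GG_\infty)$. For the map induced by $f$ on homology and every grading $g$,
\[
2\dim\GHt_g(\GG_\infty)=\dim(\ker f)_{g-1/4}+\dim(\Coker f)_{g+1/4}.
\]
\end{proposition}

\begin{proof}
For a set $R$ of squares of the block, let $\rho_R$ count the rectangles that cover exactly $R$ in the block and contain no marking outside it. Put $\lambda=\rho_{ac}$ and $\mu=\rho_{bd}$. Then
\begin{align*}
\text{in }\GG_0:&\quad \partial=\rho_\emptyset+\rho_a+\rho_d,\qquad e_t=\rho_b+\rho_{ab}+\mu,\\
\text{in }\GG_1:&\quad \partial=\rho_\emptyset+\rho_b+\rho_c,\qquad e_t=\rho_a+\rho_{ab}+\lambda .
\end{align*}
So $f=\phi+\rho_a+\rho_b$, where $\phi=1+\lambda+\mu$ acts on $\bN$.

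The only rectangle of $\GG_\infty$ that covers $s$ and no marking is $s$ itself. So the differential of $\GG_\infty$, viewed on $\bI$, is $\rho_\emptyset+\rho_s$. Here $\rho_s$ replaces the points $(1,1),(-1,-1)$ by $(-1,1),(1,-1)$, and kills the states that do not contain both of the former. We claim that $\phi$ is invertible and that
\begin{equation}\label{eq:local}
\rho_d\phi^{-1}\rho_b=\rho_a\phi^{-1}\rho_c=\rho_s,\qquad
\rho_a\phi^{-1}\rho_b=\rho_d\phi^{-1}\rho_c=0 .
\end{equation}
The half-turn about $o$ preserves the local picture and exchanges $a$ with $d$, $b$ with $c$, and $\lambda$ with $\mu$. Each argument below therefore has a symmetric counterpart.

The markings $p_N,p_S,p_E,p_W$ force the rectangles of $\rho_b$ to have height one, and those of $\rho_a,\rho_d,\lambda,\mu$ to have width one. They also force a rectangle of $\lambda$ to have bottom corners $(-1,-1)$ and $(0,-1)$, and a rectangle of $\mu$ to have top corners $(0,1)$ and $(1,1)$. Thus $\mu$ applies only to states containing $(1,1)$, and produces states containing $(0,1)$. In particular $\mu^2=0$, and likewise $\lambda^2=0$. If a state $\x'$ contains $(0,1)$, then $\lambda\x'$ is zero or contains $(-1,1)$. A state has only one point at height $1$, so
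\begin{equation}\label{eq:kill}
\mu\x'=\mu\lambda\x'=0 .
\end{equation}
Hence $\mu\lambda\mu=0$, and by symmetry $\lambda\mu\lambda=0$. So $(\lambda+\mu)^3=0$, and $\phi$ is invertible.

Let $\x$ be a state in $\bI$, and let $(j,1)$ be its point at height $1$. Suppose $\x'=\rho_b\x$ is nonzero, as it is when $j=1$. Then $\x'$ contains $(0,1)$ and $(j,0)$, and \eqref{eq:kill} gives $\phi^{-1}\x'=\x'+\lambda\x'$. We apply $\rho_a$ and $\rho_d$ to these two terms.
\begin{itemize}
\item The map $\rho_a$ needs the point $(-1,0)$. But $j\not\equiv-1$ modulo the grid size, since the rectangle of $\rho_b$ avoids $p_W$. So $\rho_a$ kills both terms.
\item A rectangle of $\rho_d$ from $\x'$ would extend down from $o$ around the torus to $(0,1)$, and so would contain $p_N$. Thus $\rho_d\x'=0$.
\item The term $\rho_d\lambda\x'$ is nonzero exactly when $j=1$ and $(-1,-1)\in\x$. The three rectangles are then $b$, $a\cup c$ and $d$, and the result is $\rho_s\x$.
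\end{itemize}
Together with the symmetric statements, this proves \eqref{eq:local}.

Write the cone as $\bI_0\oplus\bN_0\oplus\bI_1\oplus\bN_1$, with differential $\Delta$. The component of $\Delta$ from $\bN_0$ to $\bN_1$ is $\phi$. So $\bN_0\oplus\Delta\bN_0$ is an acyclic subcomplex, complementary to $\bI_0\oplus\bI_1$. Modulo this subcomplex, $v\in\bN_1$ equals
\[
\bigl((\rho_a+\rho_d)\phi^{-1}v,\ \rho_a\phi^{-1}v\bigr)\in\bI_0\oplus\bI_1 .
\]
By \eqref{eq:local}, the differential of the quotient is therefore
\[
\rho_\emptyset+
\begin{pmatrix}\rho_a+\rho_d\\ \rho_a\end{pmatrix}\phi^{-1}
\begin{pmatrix}\rho_b&\ \rho_b+\rho_c\end{pmatrix}
=\begin{pmatrix}\rho_\emptyset+\rho_s&0\\0&\rho_\emptyset+\rho_s\end{pmatrix}.
\]
This proves the first statement. For the second, grade the cone by $\gr_0+\frac14$ on the source and $\gr_1-\frac14$ on the target. By Lemma~\ref{lem:shifts}, $\Delta$ has degree $-1$ and both copies of $\bI$ carry the grading $\gr_\infty$. Now apply the long exact sequence of the cone.
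\end{proof}

\section{$\HFKh_\delta$ and mutation}

\subsection{Setup}\label{sub:setup}

Assume the hypothesis of Theorem~\ref{thm:main}. We begin by putting $L$ and $L'$ in the standard form of \cite{LC17}.

Push the two arcs of the given closure to disjoint arcs in $\partial B$. Choose coordinates in which $T$ projects to a disk, with two upper ends and two lower ends, and these arcs join the upper pair and the lower pair. The three half-turns and the identity form a normal subgroup of the mapping class group of the four-pointed sphere \cite[Section 2.2]{FM12}. Its elements are determined by how they permute the four points. So in the new coordinates, $\tau$ is isotopic to the half-turn about the vertical axis.

Project the rest of $L$ to the exterior of the disk. A collar of the disk contains an upper pair and a lower pair of parallel strands, which we call \emph{sites} $1$ and $2$. Perform a Reidemeister II move on the upper pair. Leave the inner crossing at site $1$, and regard the outer one as part of the exterior tangle. The inner crossing can have either handedness. We choose it so that its $0$--resolution, in the sense of Section~\ref{sec:skein}, is a cap and a cup. Its $1$--resolution is then the pair of parallel strands.

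For $i,j\in\{0,1,\infty\}$, let $\cL_{ij}$ be the diagram with filling $i$ at site $1$ and filling $j$ at site $2$. Here $\infty$ denotes the chosen crossing, and $0$ and $1$ denote its resolutions. These diagrams have the following properties.

\begin{enumerate}
\item[(i)] \emph{The diagrams $\cL_{\infty1}$ and $\cL_{1\infty}$ represent $L$ and $L'$, with equal writhes and equal numbers of components.} Indeed, replace $T$ by $\tau T$ in $\cL_{\infty1}$. A flype turns $\tau T$ back into $T$ and moves the crossing to site $2$. Rotating $T$, reversing all of its orientations, and flyping each preserve the writhe. The number of components is unchanged because $\tau$ preserves each partition of the four ends into pairs.
\item[(ii)] \emph{The diagram $\cL_{00}$ is a split union $L_1\sqcup L_2$, where $L_1$ is the given closure of $T$.} By hypothesis $L_1$ is an unlink $U_r$, with $r\geq1$ components.
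\item[(iii)] \emph{The diagrams $\cL_{10},\cL_{01},\cL_{\infty0},\cL_{0\infty}$ all represent $J=L_2\sqcup U_{r-1}$. The first two can be oriented to give the same oriented link, with the same writhe.} Each of the four is a connected sum of $L_1$ and $L_2$. For the second claim, fix an orientation of $\cL_{00}$. After reversing all of $L_1$ if necessary, it induces an orientation of $\cL_{10}$, and similarly of $\cL_{01}$. No crossing changes sign.
\end{enumerate}

Now make $\cL_{\infty\infty}$ into a grid diagram by a planar isotopy. Rotate every crossing so that its overstrand is vertical, and approximate the result by horizontal and vertical segments on distinct lines. At each site there are two such rotations. Choose the one for which the arc $p_W\,t\,p_N$ of the $0$--resolution belongs to $L_1$. By inserting small steps, make the segments through the two sites so short that both crossings are tight and their windows share no row or column.

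Resolving as in Figure~\ref{fig:skein} gives grid diagrams $\GG_{ij}$ for all the $\cL_{ij}$. Put $H_{ij}=\GHt(\GG_{ij})$. Write $\sigma_\nu$ and $t_\nu$ for the projection and the marking $t$ at site $\nu$. From now on all maps act on homology. The skein maps $k_j$ at site $1$ and $f_i$ at site $2$ form a square
\[
\begin{CD}
H_{00}@>{f_0}>>H_{01}\\
@V{k_0}VV @VV{k_1}V\\
H_{10}@>{f_1}>>H_{11}.
\end{CD}
\]
Each of $\sigma_1,e_{t_1}$ commutes with each of $\sigma_2,e_{t_2}$. For the two projections this is clear, and the other cases are Lemmas~\ref{lem:relations} and~\ref{lem:sigma}. So formula \eqref{eq:f} gives
\begin{equation}\label{eq:square}
f_1k_0=k_1f_0,\qquad [f_1,e_{t_1}]=0,\qquad [k_1,e_{t_2}]=0 .
\end{equation}

\subsection{A differential on the square}

Let $Z_1$ be the set of markings of $L_1$ in $\GG_{00}$. We use the same markings in all four diagrams $\GG_{ij}$ with $i,j\in\{0,1\}$. At each site, $Z_1$ contains $p_W,t,p_N$ and none of $p_S,t',p_E$. Define operators of degree zero on $H_{ij}$ by
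\[
x=\sum_{p\in Z_1}e_p,\qquad y=x+(i+j)\,\mathrm{Id}.
\]

\begin{lemma}\label{lem:y}
The operator $y$ has the following properties.
\begin{enumerate}
\item $y^2=0$.
\item On $H_{ij}$ we have $[y,e_{t_1}]=i\cdot\mathrm{Id}$ and $[y,e_{t_2}]=j\cdot\mathrm{Id}$.
\item $y$ commutes with the four maps of the square.
\item $y=0$ on $H_{00}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:relations}, $x^2$ is multiplication by the number of segments with both ends in $Z_1$. In $\GG_{00}$ this number is $|Z_1|$, which is even. Changing a $0$--resolution to a $1$--resolution removes one such segment, from $t$ to $p_N$, and creates none. So $x^2=(i+j)\,\mathrm{Id}$.

(2) The marking $t$ is adjacent to two markings of $Z_1$ in the $0$--resolution, and to one in the $1$--resolution. Apply Lemma~\ref{lem:relations}.

(3) Consider any map $f=\sigma+P$ of the square, where $P=[e_t,\sigma]$. The only marking of $Z_1$ in its block is $t$, so $[x,\sigma]=P$ by Lemma~\ref{lem:sigma}. Since $e_t^2=0$, we have $[e_t,P]=0$. By (2), $[x,e_t]$ is zero on the source and the identity on the target. The Jacobi identity gives
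\[
[x,P]=[[x,e_t],\sigma]+[e_t,[x,\sigma]]=\sigma .
\]
Hence $[x,f]=f$. As $f$ raises $i+j$ by one, $[y,f]=0$.

(4) Sum Lemma~\ref{lem:unknot} over the components of $L_1$.
\end{proof}

\subsection{Rank equivalence}

We use the following observation twice. Suppose a finite-dimensional graded vector space $W$ has operators $y,e$ of degree zero with $y^2=0$ and $[y,e]=\mathrm{Id}$. Then $e$ is a contracting homotopy for $y$, so
\begin{equation}\label{eq:acyclic}
\ker y=yW\qquad\text{and}\qquad\dim W_g=2\dim(yW)_g\quad\text{for all }g.
\end{equation}

\begin{lemma}\label{lem:image}
We have $\Image k_0=yH_{10}$ and $\Image f_0=yH_{01}$.
\end{lemma}

\begin{proof}
The two statements are symmetric, so we prove the first. Let $n$ be the size of $\GG_{00}$, let $l$ be the number of components of $J$, and put $h=2^{n-l}\dim\HFLh(J)$. By (A), (B), (ii) and (iii),
\[
\dim H_{00}=\dim H_{10}=2\dim H_{\infty0}=h .
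\]
Proposition~\ref{prop:skein} gives $h=2(h-\rk k_0)$, so $\rk k_0=h/2$. Parts (3) and (4) of Lemma~\ref{lem:y} show that $\Image k_0\subset\ker y$. By \eqref{eq:acyclic}, applied to $H_{10}$ and $e_{t_1}$, this kernel is $yH_{10}$ and has dimension $h/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $y$ and $e_{t_1}$ commute with $f_1$, so they preserve $\Image f_1$, and \eqref{eq:acyclic} applies to it. In the same way it applies to $\Image k_1$, using $e_{t_2}$. By Lemma~\ref{lem:image} and \eqref{eq:square},
\[
y\Image f_1=f_1(yH_{10})=\Image(f_1k_0)=\Image(k_1f_0)=k_1(yH_{01})=y\Image k_1 .
\]
Therefore $\Image f_1$ and $\Image k_1$ have the same dimension in each grading of $H_{11}$.

The maps $f_1$ and $k_1$ both have degree $-\frac12$. Their sources $H_{10}$ and $H_{01}$ have the same graded dimension, by (iii) and Lemma~\ref{lem:gr}. So their kernels have the same graded dimension, and so do their cokernels. Proposition~\ref{prop:skein} now gives a graded isomorphism $H_{1\infty}\cong H_{\infty1}$. These two grids have the same size. By (i), they represent $L'$ and $L$ with the same writhe and the same number of components. Lemma~\ref{lem:gr} gives $\HFKh_\delta(L')\cong\HFKh_\delta(L)$ for every $\delta$.
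\end{proof}

\section{Discussion}

The applications of Theorem~\ref{thm:main} in \cite{LC17}, to the Kinoshita--Terasaka and Conway families and to mutant knots with at most twelve crossings, use only its statement and follow as before.

The unlink hypothesis entered the proof twice. It identified the connected sums in (iii), where the K\"unneth formula would serve for an arbitrary tangle. It also gave $y=0$ on $H_{00}$, and this is the essential use: it places the images of $k_0$ and $f_0$ in the kernel of $y$. Our argument does not treat tangles for which this vanishing fails. For those we refer to \cite{Zib19}.

\end{document}
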